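\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cm}{\mathscr{C}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Ham}{\mathscr{H}}
\newcommand{\bdd}{\mathrm{b}}
\newcommand{\odd}{\mathrm{o}}
\newcommand{\ph}{\,\cdot\,}

\begin{document}

\title{Classification and global structure of anti-plane shear fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

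\begin{abstract}
We study front-type anti-plane shear equilibria of a clamped generalized neo-Hookean slab under a live body force. Without global convexity assumptions on the strain energy or the force, we give a necessary and sufficient condition for two states to be joined by a monotone front, and we prove that this front is unique up to translation. It follows that the global curve of fronts of Chen, Walsh, and Wheeler exists for a much larger class of materials, is a graph over an explicit interval of loads, has no secondary bifurcations, and never loses ellipticity.
\end{abstract}

\maketitle

\section{Introduction}

Let an incompressible elastic solid occupy the slab $\Omega\times\R$, where $\Omega:=\R\times\Omega'$ and $\Omega':=(-\frac\pi2,\frac\pi2)$, and let both faces of the slab be clamped. A deformation of the form $\operatorname{id}+u(x,y)e_z$ is called an \emph{anti-plane shear}. For generalized neo-Hookean materials, such a deformation is in equilibrium when $u$ solves a single quasilinear equation, which makes it a standard testing ground for finite elasticity \cite{knowles,horgan}. Our subject is \emph{fronts}: equilibria that approach two different profiles at the two ends of $\Omega$.

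Small fronts were found by Chen, Walsh, and Wheeler \cite{cww-center}. In \cite{cww}, the same authors used their global bifurcation theory \cite{cww-fronts} to extend them to a curve along which the strain is unbounded. That result requires analyticity and global convexity conditions on both the stress and the force. As its authors point out, it does not decide whether the front at a given load is unique, whether the curve has turning points, or whether other branches bifurcate from it. They also note that, without their convexity condition on the stress, the curve might end in a loss of ellipticity or of compactness. For spatially localized equilibria, Hogancamp \cite{hogancamp} has shown that both of these breakdowns occur. Here we answer these questions by classifying all monotone fronts.

The closest general results that we know of concern the semilinear equation $\Delta u+f(u)=0$. Building on work of Rabinowitz \cite{rabinowitz}, De Regibus and Ruiz \cite{dr} and Gui, Ruiz, Xie, and Xu \cite{grxx} constructed monotone fronts between consecutive global minimizers of the cross-sectional energy. In the converse direction, it is shown in \cite{dr} that the limits must be stable and have equal energy. Monotonicity and uniqueness of fronts in cylinders are usually proved by the sliding method \cite{bn,vega}, which needs some control of the problem near the limiting profiles. We use instead an energy inequality for monotone subsolutions, which needs none. This leads to an exact criterion for existence, and it allows us to follow the fronts up to and including loads at which their limits degenerate.

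\subsection{The model}

Let $\W(|\nabla u|^2)$ be the strain energy density and $f(u,\lambda)e_z$ the body force, where $\lambda\ge0$ is a loading parameter. (In the notation of \cite{cww}, $f=-b$.) The equilibrium problem is
\begin{equation}\label{pde}
\left\{\begin{aligned}
\nabla\cdot\big(\W'(|\nabla u|^2)\nabla u\big)+f(u,\lambda)&=0&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Throughout, $\W\in C^\infty([0,\infty))$ with $\W(0)=0$ and $\W'(0)=1$, and $f\in C^\infty(\R\times[0,\infty))$. We put
\[
\tau(t):=\W'(t^2)t,\qquad G(t):=\int_0^t r\tau'(r)\,dr,\qquad F(s,\lambda):=\int_0^sf(r,\lambda)\,dr.
\]
Thus $\tau$ is the shear stress. Let $t_*$ be the first positive zero of $\tau'$, with $t_*:=\infty$ if there is none. The equation is elliptic while $|\nabla u|<t_*$. The function $G$ increases from $[0,t_*)$ onto an interval $[0,G_*)$, and $G^{-1}$ denotes the inverse of this restriction.

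By a \emph{solution} we always mean a function $u\in C^2(\overline\Omega)$ that satisfies \eqref{pde} and $\sup|\nabla u|<t_*$. A \emph{state} is a solution that does not depend on $x$. A \emph{front from $U_-$ to $U_+$} is a solution that converges uniformly to distinct states $U_\pm$ as $x\to\pm\infty$. It is \emph{increasing} if $u_x>0$ in $\Omega$, and \emph{monotone} if either $u$ or its mirror image $u(-x,y)$ is increasing. A solution is \emph{stable} if the second variation \eqref{Q} of the energy is nonnegative.

The cross-sectional energy is
\[
E(V):=\int_{\Omega'}\Big(\frac12\W(V_y^2)-F(V,\lambda)\Big)\,dy.
\]
We call two states $(U_-,U_+)$ a \emph{Maxwell pair} if $U_-<U_+$ in $\Omega'$ and
\begin{equation}\label{maxwell}
E(U_-)=E(U_+)<E(V)\quad\text{for every other state $V$ with }U_-\le V\le U_+.
\end{equation}
This condition involves only solutions of an integrable ODE.

\subsection{Structural assumptions}

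For the classification at a fixed load, we need only that
\begin{equation}\label{S0}
F(\ph,\lambda)\ge0\qquad\text{or}\qquad G_*=\infty.
\end{equation}
The first option places no restriction on the material, and the second places none on the force.

To obtain a curve issuing from the reference configuration, we assume that
\begin{equation}\label{S1}
\left\{\begin{aligned}
&f(\ph,\lambda)\text{ is odd for each }\lambda\ge0,\\
&f(s,\ph)\text{ is positive, strictly increasing, and unbounded for each }s>0,
\end{aligned}\right.
\end{equation}
and that near the origin
\begin{equation}\label{S2}
\W(q)=q+w_1q^2+O(q^3),\quad
\frac{f(s,\lambda)}s=1+\lambda-b_2s^2+O\big((s^2+\lambda)^2\big),\quad b_2+2w_1>0.
\end{equation}
Note that \eqref{S1} implies \eqref{S0}, and that $t_*<\infty$ is allowed.

Our most complete results hold under the additional \emph{hardening} condition
\begin{equation}\label{S3}
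\left\{\begin{aligned}
&\W'\text{ is nondecreasing, }s\mapsto f(s,\lambda)/s\text{ is nonincreasing on }(0,\infty),\\
&\text{and for each $\lambda$ at least one of the two is strictly monotone.}
\end{aligned}\right.
\end{equation}
The hypotheses of \cite[Theorem 1.1]{cww} imply all of \eqref{S1}--\eqref{S3}. Indeed, there $f(\ph,\lambda)$ is increasing and concave on $(0,\infty)$, and $3\W''+2q\W'''=2q^{-1/2}(q^{3/2}\W'')'>0$, so that $\W''>0$ for $q>0$.

\subsection{Main results}

We begin with the classification.

\begin{theorem}[Classification of monotone fronts]\label{classification theorem}
Fix $\lambda$, assume \eqref{S0}, and let $U_-$ and $U_+$ be distinct states.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{c-mono} \textup{(Monotonicity)} Every front $u$ from $U_-$ to $U_+$ that satisfies $u\le U_+$ in $\Omega$, or $u\ge U_-$ in $\Omega$, is increasing.
\item\label{c-exist} \textup{(Existence)} There is an increasing front $u$ from $U_-$ to $U_+$ if and only if $(U_-,U_+)$ is a Maxwell pair.
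\item\label{c-unique} \textup{(Uniqueness)} In that case, let $v$ be any solution with $U_-\le v\le U_+$ that converges to $U_-$ or $U_+$ at one end of $\Omega$. Then $v$ is $U_-$, $U_+$, or $u(\pm x+h,y)$ for some $h\in\R$.
\item\label{c-stable} \textup{(Stability)} A solution that depends on $x$ is stable if and only if it is a monotone front.
\end{enumerate}
\end{theorem}

Now assume \eqref{S1}--\eqref{S2}. For $m>0$ with $F(m,\lambda)<G_*$, define the time map
\begin{equation}\label{time map}
T(m,\lambda):=2\int_0^m\frac{ds}{G^{-1}\big(F(m,\lambda)-F(s,\lambda)\big)}.
\end{equation}
There is a positive state with maximum $m$ exactly when $T(m,\lambda)=\pi$. Let $\I$ be the set of $\lambda>0$ for which this equation has a root. For $\lambda\in\I$, let $m(\lambda)$ be the smallest root and $U_\lambda$ the corresponding state. Finally, set
\[
\lambda_*:=\sup\big\{\Lambda\ge0:\ \lambda\in\I\text{ and }T_m(m(\lambda),\lambda)>0\text{ whenever }0<\lambda<\Lambda\big\}.
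\]

\begin{theorem}[Global curve of fronts]\label{curve theorem}
Assume \eqref{S1}--\eqref{S2}. A monotone front exists at a load $\lambda>0$ if and only if $\lambda\in\I$. For each such $\lambda$, there is exactly one increasing front $u_\lambda$ from $-U_\lambda$ to $U_\lambda$ with $u_\lambda(0,0)=0$. Moreover, $\lambda_*>0$, and the curve
\[
\cm:=\{(u_\lambda,\lambda):0<\lambda<\lambda_*\}\subset C^{3+\alpha}_\bdd(\overline\Omega)\times(0,\infty)
\]
tends to $(0,0)$ as $\lambda\to0$ and has the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{g-sym} \textup{(Symmetry and monotonicity)} Each $u_\lambda$ is odd in $x$ and even in $y$, and $\partial_yu_\lambda<0$ for $x,y>0$. At each point of $\Omega$ with $x>0$, $u_\lambda$ is strictly increasing in $\lambda$.
\item\label{g-size} \textup{(Amplitude)} We have $\|u_\lambda\|_{C^0}=m(\lambda)$ and
\begin{equation}\label{gamma lambda}
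\|\nabla u_\lambda\|_{C^0}=\|\partial_yu_\lambda\|_{C^0}=\gamma(\lambda):=G^{-1}\big(F(m(\lambda),\lambda)\big).
\end{equation}
\item\label{g-reg} \textup{(No turning points)} The map $\lambda\mapsto u_\lambda$ is smooth on $(0,\lambda_*)$. It is real analytic if $\W$ and $f$ are.
\item\label{g-isol} \textup{(No secondary bifurcation)} Each point of $\cm$ has a neighborhood in $C_\bdd^{3+\alpha}(\overline\Omega)\times\R$ in which every solution is a translate of an element of $\cm$.
\item\label{g-alt} \textup{(Alternatives)} As $\lambda\to\lambda_*$, exactly one of the following occurs.
\begin{enumerate}[label=\rm(A\arabic*),ref=\rm(A\arabic*)]
\item\label{blowup} \textup{(Blowup)} $\|\partial_yu_\lambda\|_{C^0}\to\infty$.
\item\label{degenerate} \textup{(Degenerate limit)} $\lambda_*\in\I$, $u_\lambda\to u_{\lambda_*}$ in $C_\bdd^{3+\alpha}(\overline\Omega)$, and the linearized ODE at $U_{\lambda_*}$ has principal Dirichlet eigenvalue $0$.
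\end{enumerate}
\item\label{g-ell} \textup{(No loss of ellipticity)} If $t_*<\infty$, then \ref{degenerate} occurs. In fact, for each $\Lambda<\infty$ there is a $\delta>0$ such that every monotone front with $\lambda\le\Lambda$, on $\cm$ or not, satisfies $|\nabla u|\le t_*-\delta$.
\end{enumerate}
\end{theorem}

In the hardening case, and so in the whole setting of \cite{cww}, uniqueness holds with no assumption of monotonicity, symmetry, or smallness.

\begin{theorem}[Hardening materials]\label{hardening theorem}
Assume \eqref{S1}--\eqref{S3}.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{h-range} \textup{(Range of loads)} Alternative \ref{blowup} occurs, and
\[
(0,\lambda_*)=\I=\Big\{\lambda>0:\ \lim_{s\to\infty}\frac{f(s,\lambda)}s<\lim_{q\to\infty}\W'(q)\Big\}.
\]
\item\label{h-unique} \textup{(Uniqueness)} Let $u$ be a front at a load $\lambda>0$, and suppose that at least one of its limits does not change sign. Then $\lambda<\lambda_*$ and $u$ is a translate of $\pm u_\lambda$. In particular, this holds for every monotone front.
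\item\label{h-all} \textup{(Threshold)} Let $0<\lambda<\lambda_*$. The translates of $\pm u_\lambda$ are the only fronts of any kind if and only if $f_s(0,\lambda)\le4$.
\end{enumerate}
\end{theorem}

\begin{remark}
The model problem in \cite{cww} is $\W(q)=q+w_1q^2$ with $w_1>0$ and $f=(1+\lambda)s$. Here $\lambda_*=\infty$. Up to translation and reflection, there is exactly one monotone front for each $\lambda>0$, and it is the only front precisely when $\lambda\le3$.
\end{remark}

\begin{remark}
By Theorem~\ref{hardening theorem}\ref{h-unique}, the curve of \cite{cww} is $\cm$. The assertion in \cite[Theorem 1.1]{cww} (arXiv version) that $\lambda\to\infty$ along it requires an additional hypothesis. Take $f=(1+\lambda)s$ and $\tau(t)=2t-\arctan t$, so that $\W'+2q\W''=2-(1+q)^{-1}$. All the assumptions of that theorem hold, but Theorem~\ref{hardening theorem}\ref{h-range} gives $\lambda_*=1$. The strain blows up at a finite load, beyond which the positive state in \cite[Proposition 3.1]{cww} does not exist.
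\end{remark}

\begin{remark}
Alternative \ref{degenerate} occurs, for example, when $\W(q)=q+q^2-q^3$ and $f=(1+\lambda)s$. Since $\gamma(\lambda_*)<t_*$, we can modify $\W$ at larger strains without changing $\cm$, so \ref{degenerate} also occurs for some globally elliptic materials. Monotone fronts off $\cm$ are described by Theorem~\ref{classification theorem}. We do not classify fronts whose limits both change sign. Without \eqref{S3}, we also say nothing about fronts that overshoot both limits.
\end{remark}

The paper is arranged as follows. Section~\ref{prelim section} collects facts about regularity and the linearized operator. Section~\ref{conjugate section} treats the states. In Section~\ref{mono section} we prove the energy inequality for subsolutions and deduce monotonicity, uniqueness, and the necessity of \eqref{maxwell}. Fronts are constructed in Section~\ref{existence section}, which completes the proof of Theorem~\ref{classification theorem}. Theorems~\ref{curve theorem} and~\ref{hardening theorem} are proved in Section~\ref{global section}.

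\section{Preliminaries}\label{prelim section}

\subsection{Function spaces and regularity}

Fix $\alpha\in(0,1)$, and let the subscript $\bdd$ indicate that the H\"older norm is finite. Set
\[
\X:=\{u\in C_\bdd^{3+\alpha}(\overline\Omega):u|_{\partial\Omega}=0\},\qquad \Y:=C_\bdd^{1+\alpha}(\overline\Omega),
\]
and let $\X_\odd$ and $\Y_\odd$ be the subspaces of functions that are odd in $x$. We omit $\lambda$ from the notation when it is fixed, and write
\[
A(\xi):=\W'(|\xi|^2)\xi,\qquad \Lag[u]:=\tfrac12\W(|\nabla u|^2)-F(u).
\]
The field $A$ is the gradient of $\frac12\W(|\xi|^2)$, and $DA(\xi)$ has eigenvalues $\tau'(|\xi|)$ and $\tau(|\xi|)/|\xi|$. Hence $\W(|\xi|^2)$ is uniformly convex on each ball $|\xi|\le t_0<t_*$. To \emph{truncate at $t_0$} means to modify $\W$ for $q>t_0^2$ so that $\tau'$ is smooth, positive, and eventually constant. After truncation, the eigenvalues of $DA$ lie between two positive constants on all of $\R^2$.

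For a truncated problem, every bounded weak solution belongs to $C_\bdd^k(\overline\Omega)$ for all $k$, with bounds that are uniform when $\|u\|_{L^\infty}$ and $\lambda$ are bounded. This follows from the $C^{1+\beta}$ estimate of \cite{lieberman} and Schauder theory \cite{gt}. The same then holds for solutions of \eqref{pde}, uniformly when $|\nabla u|\le t_0<t_*$. In particular, a solution that is monotone in $x$ converges to a state at each end, together with all its derivatives.

The difference of two solutions satisfies a linear uniformly elliptic equation. By the strong maximum principle, two ordered solutions that touch in $\Omega$ therefore coincide. Similarly, $u_x\ge0$ implies that $u_x>0$ or $u_x\equiv0$.

The following lemma is a standard part of the variational method of sub- and supersolutions.

\begin{lemma}[Constrained minimizers]\label{obstacle lemma}
Let $U_-\le U_+$ be states of a truncated problem, and let $D$ be $\Omega$ or $\Omega'$. Suppose that $u\in H^1_{\mathrm{loc}}(D)$ lies between $U_-$ and $U_+$, and minimizes $\int\Lag$ under compactly supported perturbations that respect this constraint. Then $u$ is a weak solution in $D$.
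\end{lemma}

\begin{proof}
Let $\hat F(y,\ph)$ be the $C^1$ function that equals $F$ on $[U_-(y),U_+(y)]$ and is affine on either side of this interval. Let $\hat\Lag$ be the corresponding Lagrangian. Given $z=u+\zeta$ with $\zeta\in C_c^\infty(D)$, put $\hat z:=\max\{U_-,\min\{z,U_+\}\}$. On $\{z>U_+\}$, convexity gives
\[
\hat\Lag[z]-\Lag[\hat z]\ge A(\nabla U_+)\cdot\nabla(z-U_+)-f(U_+)(z-U_+).
\]
The right-hand side has integral zero over this set, as we see by testing the equation for $U_+$ with $(z-U_+)^+$. The set $\{z<U_-\}$ is treated in the same way. Thus $u$ minimizes $\int\hat\Lag$ without constraint, and its Euler--Lagrange equation is the required one.
\end{proof}

\subsection{Linearized operators and stability}

For a solution $u$, set $M:=DA(\nabla u)$ and
\begin{equation}\label{Q}
Lv:=\nabla\cdot(M\nabla v)+f_s(u)v,\qquad Q(\zeta):=\int_\Omega\big(M\nabla\zeta\cdot\nabla\zeta-f_s(u)\zeta^2\big).
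\end{equation}
Stability means that $Q\ge0$ on $C_c^\infty(\Omega)$. By the Allegretto--Piepenbrink theorem \cite{agmon}, this holds if and only if $L\phi=0$ has a positive solution in $\Omega$, with no boundary condition imposed. For such a $\phi$,
\begin{equation}\label{picone}
Q(\zeta)\ge\int_\Omega\phi^2M\nabla(\zeta/\phi)\cdot\nabla(\zeta/\phi)\qquad\text{for all }\zeta\in H_0^1(\Omega).
\end{equation}
Indeed, equality holds on $C_c^\infty(\Omega)$ by Picone's identity, and Fatou's lemma gives the general case. The next lemma is a form of the Liouville argument of Berestycki, Caffarelli, and Nirenberg \cite{bcn}.

\begin{lemma}[Liouville property]\label{liouville lemma}
Suppose that $L\phi=0$ and $\phi>0$ in $\Omega$. Let $D\subset\Omega$ be open, and let $v\in C_\bdd^2(\overline\Omega)$ satisfy $v=0$ on $\partial D$ and $vLv\ge0$ in $D$. Then $v\mathbf 1_D$ is a constant multiple of $\phi$. In particular, $v=0$ in $D$ if $D\ne\Omega$.
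\end{lemma}

\begin{proof}
The function $w:=v\mathbf 1_D$ is bounded and Lipschitz. Let $\eta=\eta(x)$ equal $1$ for $|x|\le R$ and $0$ for $|x|\ge2R$, with $|\eta'|\le1/R$. Integration by parts gives
\[
Q(\eta w)=\int_\Omega w^2M\nabla\eta\cdot\nabla\eta-\int_D\eta^2vLv\le \frac CR.
\]
Letting $R\to\infty$ in \eqref{picone}, we find that $\nabla(w/\phi)=0$.
\end{proof}

\begin{corollary}[Stable solutions]\label{stable corollary}
Monotone fronts and their limits are stable. Every stable solution is a state or a monotone front. A stable state does not change sign.
\end{corollary}

\begin{proof}
For a monotone front we may take $\phi=|u_x|$, and stability passes to the limits by translating the test function. If $u$ is stable, then Lemma~\ref{liouville lemma} with $D=\Omega$ shows that $u_x$ is a multiple of $\phi$. Finally, a state $U$ that changes sign attains its maximum and minimum at two interior points $y_1<y_2$. If it were stable, the lemma with $v=U_y$ and $D=\R\times(y_1,y_2)$ would make $U$ constant between them.
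\end{proof}

\section{Conjugate flows}\label{conjugate section}

For any solution, the quantity
\[
\Ham(u):=\int_{\Omega'}\big(\Lag[u]-\W'(|\nabla u|^2)u_x^2\big)\,dy
\]
is independent of $x$, as one checks by differentiating; see \cite[Section 3]{cww}. The limits of a front are therefore \emph{conjugate}, in the sense that
\begin{equation}\label{conjugate}
E(U_-)=\Ham(u)=E(U_+).
\end{equation}
Every state $V$ also satisfies the first integral
\begin{equation}\label{first integral}
G(V_y)+F(V)=G\big(V_y(\pm\tfrac\pi2)\big).
\end{equation}

Let $U_-\le U_+$ be states. Under \eqref{S0}, we can define $\gamma\in[0,t_*)$ by
\begin{equation}\label{gamma}
G(\gamma)=c_0-\min\{F(s):\min U_-\le s\le\max U_+\},\qquad c_0:=\max_\pm G\big(\partial_yU_\pm(\tfrac\pi2)\big).
\end{equation}
If $F\ge0$, then simply $\gamma=\max_\pm\|\partial_yU_\pm\|_{C^0}$.

\begin{lemma}[Order intervals]\label{order lemma}
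Assume \eqref{S0}, let $U_-<U_+$ be states, and truncate at some $t_0\in(\gamma,t_*)$. The truncated energy attains its minimum over $\{V\in H_0^1(\Omega'):U_-\le V\le U_+\}$, and every minimizer is a state of the original problem. The pair $(U_-,U_+)$ is a Maxwell pair if and only if the minimizers are exactly $U_-$ and $U_+$.
\end{lemma}

\begin{proof}
Let $V$ be a state of either problem that lies between $U_-$ and $U_+$. Then $V_y(\frac\pi2)$ lies between the numbers $\partial_yU_\pm(\frac\pi2)$, and so $|V_y|\le\gamma$ by \eqref{first integral}. The two problems thus have the same states in this range, with the same energies. Minimizers exist by the direct method, and they are states by Lemma~\ref{obstacle lemma}. The last assertion follows.
\end{proof}

For the rest of this section, we assume \eqref{S1}--\eqref{S2}. Then $f_s(0,\lambda)>1$ for $\lambda>0$, because $f_s(0,\ph)$ is nondecreasing and equals $1+\lambda+O(\lambda^2)$. Let $U^m$ solve
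\begin{equation}\label{ivp}
\tau'(U_y)U_{yy}+f(U,\lambda)=0,\qquad U(0)=m>0,\quad U_y(0)=0.
\end{equation}
It is even, and it is strictly concave while positive. If $F(m,\lambda)<G_*$, then conservation of $G(U_y)+F(U)$ shows that its first positive zero is $\frac12T(m,\lambda)$. Any positive state is symmetric about its maximum point, by uniqueness for the ODE. Hence the positive states are the $U^m$ with $T(m,\lambda)=\pi$. A nonnegative state is either positive or identically zero.

\begin{lemma}[Time map]\label{time lemma}\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item\label{t-smooth} $T$ is smooth up to $m=0$, where $T(0,\lambda)=\pi/\sqrt{f_s(0,\lambda)}$. For $m>0$ it is strictly decreasing in $\lambda$.
\item\label{t-root} $\I$ is an interval with left endpoint $0$, on which $m(\lambda)$ is strictly increasing, and $m(\lambda)\to0$ as $\lambda\to0$. The set of $\lambda\in\I$ with $T_m(m(\lambda),\lambda)>0$ is open and contains all small $\lambda>0$, and $m(\lambda)$ is smooth on it.
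\item\label{t-maxwell} $(-U_\lambda,U_\lambda)$ is a Maxwell pair for every $\lambda\in\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G^{-1}(e)=\sqrt{2e}/k(e)$ and $F(m,\lambda)-F(mr,\lambda)=\frac12m^2(1-r^2)\kappa(m,r,\lambda)$. The functions $k$ and $\kappa$ are smooth and positive, up to and including $e=0$, $m=0$, and $r=1$. Also, $\kappa$ is even in $m$, and $\kappa(0,r,\lambda)=f_s(0,\lambda)$. Now \ref{t-smooth} follows from \eqref{time map} and the formula
\[
T=2\int_0^1\frac{k\big(\frac12m^2(1-r^2)\kappa\big)}{\sqrt\kappa}\,\frac{dr}{\sqrt{1-r^2}}.
\]
By \eqref{S2}, $k=1+3w_1e+O(e^2)$ and $\kappa=1+\lambda-\frac12b_2m^2(1+r^2)+O((m^2+\lambda)^2)$. Therefore
\[
T(m,\lambda)=\pi\Big(1-\frac\lambda2+\frac38(b_2+2w_1)m^2\Big)+O\big((m^2+\lambda)^2\big).
\]
Since $T$ is even in $m$, we have $T_m>0$ for small $m>0$ and small $\lambda$. So for small $\lambda>0$ the smallest root exists, is simple, and tends to $0$ with $\lambda$.

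If $\lambda\in\I$ and $0<\lambda'<\lambda$, then $T(0,\lambda')<\pi<T(m(\lambda),\lambda')$. Thus $\lambda'\in\I$ and $m(\lambda')<m(\lambda)$. A simple smallest root persists by the implicit function theorem, and it remains the smallest because $T(\ph,\lambda)<\pi$ on $[0,m(\lambda))$. This proves \ref{t-root}.

For \ref{t-maxwell}, let $V$ be a minimizer in Lemma~\ref{order lemma} with $U_\pm=\pm U_\lambda$. For small $\varepsilon>0$, the function $\varepsilon\cos y$ is admissible and has negative energy, so $V\not\equiv0$. Since $F$ is even, $|V|$ is also a minimizer. It is thus a positive state below $U_\lambda$, and the definition of $m(\lambda)$ gives $|V|=U_\lambda$.
\end{proof}

\begin{lemma}[Linearization at a positive state]\label{psi lemma}
Let $U=U^m$ be a positive state. Then $\psi:=\partial_mU^m$ is an even solution of $L\psi=0$, and
\begin{equation}\label{wronskian}
\partial_y\Big(\frac\psi{U_y}\Big)=\frac{f(m)}{\tau'(U_y)U_y^2}\quad\text{on }(0,\tfrac\pi2],\qquad \frac\psi{U_y}\Big|_{y=\pi/2}=-\frac12T_m.
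\end{equation}
If $T_m>0$, then $\psi>0$ on $\overline{\Omega'}$. If $T_m\le0$, then $\psi$ has a first zero $y_0\in(0,\frac\pi2]$, and $y_0=\frac\pi2$ exactly when $T_m=0$. If $U$ is stable, then $T_m\ge0$.
\end{lemma}

\begin{proof}
Both $\psi$ and $U_y$ solve the linearized ODE. Hence $\tau'(U_y)(\psi_yU_y-\psi U_{yy})$ is constant, and its value at $y=0$ is $f(m)$. The second identity in \eqref{wronskian} comes from differentiating $U^m(\frac12T)=0$ in $m$. Thus $\psi/U_y$ increases strictly from $-\infty$ to $-\frac12T_m$, which gives the statements about zeros. If $U$ is stable, then Lemma~\ref{liouville lemma} with $D=\R\times(-y_0,y_0)$ rules out $y_0<\frac\pi2$.
\end{proof}

We next show that a state becomes unstable before it can lose ellipticity.

\begin{lemma}[Uniform ellipticity]\label{ellipticity lemma}
Let $t_*<\infty$ and $\Lambda<\infty$. There is a $\delta>0$ such that $|U_y|\le t_*-\delta$ for every stable state $U$ with $0\le\lambda\le\Lambda$.
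\end{lemma}

\begin{proof}
By Corollary~\ref{stable corollary} and oddness, it suffices to consider positive states. Suppose that there is a sequence of them, with parameters $(m_n,\lambda_n)$, for which $\gamma_n:=|\partial_yU_n(\frac\pi2)|\to t_*$. Since $m_n\le\frac\pi2t_*$, we may assume that $(m_n,\lambda_n)\to(\bar m,\bar\lambda)$. Then $F(\bar m,\bar\lambda)=G_*$, so $\bar m>0$.

Choose $y_1\in(0,\frac\pi2)$ so small that the solution of \eqref{ivp} with these limiting parameters is positive and has $|U_y|<t_*$ on $[0,y_1]$. By continuous dependence, $t_n:=-\partial_yU_n(y_1)$ has a limit in $(0,t_*)$, and $\psi_n(y_1)$ is bounded. Integrate \eqref{wronskian} over $(y_1,\frac\pi2)$, use $T_m\ge0$, and change variables to $t=-\partial_yU_n$. The result is
\begin{equation}\label{log bound}
f(m_n,\lambda_n)\int_{t_n}^{\gamma_n}\frac{dt}{t^2f(U_n,\lambda_n)}\le\frac{\psi_n(y_1)}{t_n}\le C.
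\end{equation}
On the other hand, $f(s,\lambda)/s$ is continuous and positive, so $f^2\le CF$ on bounded sets. Since $G'(t_*)=0$, the first integral gives
\[
f(U_n,\lambda_n)^2\le C\big(G(\gamma_n)-G(t)\big)\le C\big(G(t_*)-G(t)\big)\le C'(t_*-t)^2.
\]
The left-hand side of \eqref{log bound} therefore tends to infinity, a contradiction.
\end{proof}

\section{Monotonicity and uniqueness}\label{mono section}

No structural assumption is used in this section. Let $w$ be a Lipschitz function on $\overline\Omega$ that vanishes on $\partial\Omega$ and has $\|\nabla w\|_{L^\infty}<t_*$. We call $w$ a \emph{subsolution} if
\[
\langle\mu[w],\zeta\rangle:=\int_\Omega\big(-A(\nabla w)\cdot\nabla\zeta+f(w)\zeta\big)\ge0\qquad\text{for all }0\le\zeta\in C_c^\infty(\Omega).
\]
By density, the inequality extends to nonnegative Lipschitz $\zeta$ that have bounded support and vanish on $\partial\Omega$. We first recall a familiar closure property.

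\begin{lemma}[Suprema]\label{sup lemma}
The supremum of a countable family of solutions with $|\nabla u|\le t_0<t_*$ is a subsolution.
\end{lemma}

\begin{proof}
Let $z_1,z_2$ be subsolutions and let $\vartheta_\varepsilon(s):=\min\{s^+/\varepsilon,1\}$. Test their inequalities with $\zeta\vartheta_\varepsilon(z_1-z_2)$ and $\zeta(1-\vartheta_\varepsilon(z_1-z_2))$, respectively, and add. The terms containing $\vartheta_\varepsilon'$ sum to
\[
-\int_\Omega\zeta\,\vartheta_\varepsilon'(z_1-z_2)\big(A(\nabla z_1)-A(\nabla z_2)\big)\cdot\nabla(z_1-z_2)\le0.
\]
Dropping them and letting $\varepsilon\to0$ shows that $\max\{z_1,z_2\}$ is a subsolution.

The supremum $w$ is thus the locally uniform limit of subsolutions $z_n\le w$ with $|\nabla z_n|\le t_0$. With $d_n:=w-z_n$, we have
\[
0\le\langle\mu[z_n],\zeta d_n\rangle\le\Big(\sup_{\operatorname{supp}\zeta}d_n\Big)\langle\mu[z_n],\zeta\rangle\to0.
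\]
Hence $\int\zeta A(\nabla z_n)\cdot\nabla d_n\to0$. Also $\int\zeta A(\nabla w)\cdot\nabla d_n\to0$ by weak convergence. Subtracting and using uniform convexity, we get $\nabla z_n\to\nabla w$ in $L^2_{\mathrm{loc}}(\Omega)$. We may therefore pass to the limit in $\langle\mu[z_n],\zeta\rangle\ge0$.
\end{proof}

The next proposition is our main tool. For smooth $w$, its first assertion is the classical consequence of multiplying by $w_x$, and it is related to the minimality of monotone solutions \cite{aac}. What matters here is the case of equality for nonsmooth $w$, which excludes corners.

\begin{proposition}[Energy inequality]\label{energy proposition}
Let $w$ be a subsolution that is nondecreasing in $x$, with limits $w_\pm$ as $x\to\pm\infty$. Then $E(w_+)\le E(w_-)$. If equality holds, then
\begin{enumerate}[label=\rm(\alph*)]
\item\label{e-C1} $w(\ph,y)\in C^1(\R)$ for almost every $y\in\Omega'$, and
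\item\label{e-sol} $w$ is a weak solution in every open set on which $w_x$ has a positive lower bound.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z\le w$ be a Lipschitz function that vanishes on $\partial\Omega$ and has $\|\nabla z\|_{L^\infty}\le\|\nabla w\|_{L^\infty}$. Put $d:=w-z$. Uniform convexity gives constants $c,C>0$, independent of $z$, such that
\[
\Lag[z]-\Lag[w]\ge-A(\nabla w)\cdot\nabla d+f(w)d+c|\nabla d|^2-Cd^2.
\]
For any compactly supported Lipschitz function $\eta=\eta(x)\ge0$, it follows that
\begin{equation}\label{convexity}
\int_\Omega\eta\big(\Lag[z]-\Lag[w]\big)\ge\langle\mu[w],\eta d\rangle+\int_\Omega\big(\eta'dA_1(\nabla w)+c\eta|\nabla d|^2-C\eta d^2\big),
\end{equation}
where $A_1$ is the first component of $A$.

Fix $h\in(0,1)$, take $z(x,y)=w(x-h,y)$, and write $d_h$ for the corresponding $d$. Take $\eta=\eta_R$ equal to $1$ for $|x|\le R$, equal to $0$ for $|x|\ge R+1$, and affine in between. For $R>1$ we have $\eta_R(x+h)-\eta_R(x)=\rho_R^-(x)-\rho_R^+(x)$. Here $\rho_R^\pm\ge0$ is the translate by $\pm R$ of a fixed compactly supported Lipschitz function with integral $h$. The left-hand side of \eqref{convexity} is then
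\begin{equation}\label{two ends}
\int_\Omega\rho_R^-\Lag[w]-\int_\Omega\rho_R^+\Lag[w].
\end{equation}
Because $w$ is Lipschitz, it converges to $w_\pm$ uniformly, and the gradients of its translates converge weakly. Lower semicontinuity gives
\[
\liminf_{R\to\infty}\int_\Omega\rho_R^+\Lag[w]\ge hE(w_+).
\]
At the other end, apply \eqref{convexity} with $z=w_-$ and $\eta=\rho_R^-$. Since $w-w_-\to0$ uniformly on the support of $\rho_R^-$, we obtain
\[
\limsup_{R\to\infty}\int_\Omega\rho_R^-\Lag[w]\le hE(w_-).
\]
So the upper limit of \eqref{two ends} is at most $h(E(w_-)-E(w_+))$.

On the right-hand side of \eqref{convexity}, the term containing $\eta_R'$ tends to $0$, because $d_h\to0$ at both ends. Moreover, $0\le d_h\le Ch$ and $\int_\Omega d_h=h\int_{\Omega'}(w_+-w_-)\,dy$, so $\int_\Omega d_h^2\le Ch^2$. Altogether,
\begin{equation}\label{key estimate}
\lim_{R\to\infty}\langle\mu[w],\eta_Rd_h\rangle+c\int_\Omega|\nabla d_h|^2\le h\big(E(w_-)-E(w_+)\big)+Ch^2,
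\end{equation}
with $C$ independent of $h$. Both terms on the left are nonnegative. Dividing by $h$ and letting $h\to0$ gives $E(w_+)\le E(w_-)$.

Suppose that equality holds. By \eqref{key estimate}, the difference quotients $\nabla d_h/h$ are bounded in $L^2(\Omega)$, so $w_{xx}\in L^2(\Omega)$. This gives \ref{e-C1}. Next, let $w_x\ge c_1>0$ on an open set $O$, and let $\zeta\in C_c^\infty(O)$ satisfy $0\le\zeta\le1$. For small $h$ we have $d_h\ge c_1h\zeta$, and \eqref{key estimate} yields $0\le c_1h\langle\mu[w],\zeta\rangle\le Ch^2$. Letting $h\to0$ gives \ref{e-sol}.
\end{proof}

We apply the proposition to three different subsolutions.

\begin{corollary}[Uniqueness and necessity]\label{unique corollary}
Let $u$ be an increasing front from $U_-$ to $U_+$. Then every increasing front with these limits is a translate of $u$, and $(U_-,U_+)$ is a Maxwell pair.
\end{corollary}

\begin{proof}
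Let $v$ be another such front, translated so that $v(0,0)=u(0,0)$. The subsolution $w:=\max\{u,v\}$ has limits $U_\pm$, which have equal energy by \eqref{conjugate}. Also, $w_x\ge\min\{u_x,v_x\}$ almost everywhere. By Proposition~\ref{energy proposition}\ref{e-sol}, $w$ is a solution. It lies above $u$ and $v$ and touches both at the origin, so $u=w=v$.

Now let $V$ be any other state with $U_-\le V\le U_+$. Both inequalities are strict in $\Omega'$. The subsolution $\max\{u,V\}$ has limits $V$ and $U_+$, and it has a corner on every horizontal line in $\Omega$. By Proposition~\ref{energy proposition}\ref{e-C1}, $E(U_+)<E(V)$.
\end{proof}

\begin{proposition}[Monotonicity]\label{mono proposition}
Let $v$ be a solution that converges to a state $U_-$ as $x\to-\infty$, and put $\bar v(y):=\sup_xv(x,y)$. Then $E(\bar v)\le E(U_-)$. If equality holds and $\bar v$ is a state other than $U_-$, then $v_x>0$ in $\Omega$.
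\end{proposition}

\begin{proof}
Consider the running maximum
\[
w(x,y):=\sup_{h\ge0}v(x-h,y).
\]
It suffices to take rational $h$, so $w$ is a subsolution by Lemma~\ref{sup lemma}. It is nondecreasing in $x$, with limits $U_-$ and $\bar v$. Proposition~\ref{energy proposition} gives the first claim.

Under the further hypotheses, $v_x\not\equiv0$. The strong maximum principle gives $U_-<\bar v$ and $v<\bar v$, and hence $w<\bar v$ in $\Omega$. By Proposition~\ref{energy proposition}\ref{e-C1}, $w(\ph,y)$ is $C^1$ for almost every $y$.

We claim that, for almost every $y$, all zeros of $v_x(\ph,y)$ are simple. By the Hartman--Wintner theorem \cite{hw}, a nontrivial solution of a linear elliptic equation with smooth coefficients in a planar domain vanishes together with its gradient only at isolated points. Apart from countably many points, the zero set of $v_x$ in $\Omega$ is therefore a smooth one-dimensional manifold. The points of this manifold where $v_{xx}=0$ are the critical points of the coordinate $y$ on it. The claim now follows from Sard's theorem.

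Suppose that $v_x(x_0,y)<0$ at some point. We may choose $y$ so that both of the above almost-everywhere statements hold, and we omit it from the notation. Then $v(x_0)<w(x_0)<\bar v$. Let $x_1$ be the largest number with $w(x_1)=w(x_0)$. It is finite and greater than $x_0$, and $v(x_1)=w(x_1)$. Since $v\le w$, and $w$ is $C^1$ and constant on $[x_0,x_1]$, we get $v_x(x_1)=0$. Thus $v_{xx}(x_1)\ne0$. If $v_{xx}(x_1)>0$, then $v>w$ just to the left of $x_1$. If $v_{xx}(x_1)<0$, then $w$ remains constant just to the right of $x_1$. Both are impossible. Hence $v_x\ge0$, and so $v_x>0$.
\end{proof}

\section{Existence theory}\label{existence section}

We construct fronts for a truncated problem and then remove the truncation by a gradient bound. As in \cite{cww}, the bound comes from a $P$-function of Payne--Philippin type \cite{pp}. We include a short derivation.

\begin{lemma}[Gradient bound]\label{gradient lemma}
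Assume \eqref{S0}, and let $u$ be an increasing front from $U_-$ to $U_+$. Then $|\nabla u|\le\gamma$, where $\gamma$ is given by \eqref{gamma}.
\end{lemma}

\begin{proof}
In $\Omega$, write $\nabla u=tn$ with $t>0$ and $n=(\cos\theta,\sin\theta)$, and let $\nu:=(-\sin\theta,\cos\theta)$. The equation and the identity $\operatorname{curl}\nabla u=0$ become
\[
\tau'(t)\partial_nt+\tau(t)\partial_\nu\theta+f(u)=0,\qquad \partial_\nu t=t\,\partial_n\theta.
\]
So $P:=G(t)+F(u)$ satisfies $\partial_nP=-t\tau\,\partial_\nu\theta$ and $\partial_\nu P=t^2\tau'\,\partial_n\theta$. Consequently,
\[
\nabla\cdot\Big(\Big(\frac{n\otimes n}{t\tau}+\frac{\nu\otimes\nu}{t^2\tau'}\Big)\nabla P\Big)=\nabla\cdot(-\theta_y,\theta_x)=0,
\]
and $P$ obeys the strong maximum principle in $\Omega$. On $\partial\Omega$ we have $u=u_x=0$, while $u_y$ lies between $\partial_yU_-$ and $\partial_yU_+$. Thus $P\le c_0$ there. By \eqref{first integral}, the limits of $P$ as $x\to\pm\infty$ are also at most $c_0$. Hence $P\le c_0$ in $\Omega$, and $G(t)\le c_0-F(u)\le G(\gamma)$.
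\end{proof}

The construction follows the minimization scheme of \cite{rabinowitz,dr,grxx}, carried out within an order interval. Monotonicity of the minimizers comes from the exchange of maximum and minimum used in Aubry--Mather theory \cite{bangert}.

\begin{proposition}[Existence]\label{existence proposition}
Assume \eqref{S0}. Every Maxwell pair is joined by an increasing front.
\end{proposition}

\begin{proof}
Truncate at some $t_0\in(\gamma,t_*)$. By Lemma~\ref{gradient lemma}, applied to the truncated problem, an increasing front of that problem from $U_-$ to $U_+$ also solves the original one. So we work with the truncated problem throughout.

Let $E_0:=E(U_\pm)$, let $\K$ be the set of $z\in H^1_{\mathrm{loc}}(\overline\Omega)$ with $U_-\le z\le U_+$, and put
\[
J(z):=\int_\R\Big(\int_{\Omega'}\Lag[z]\,dy-E_0\Big)\,dx.
\]
The expression in parentheses is at least $E(z(x,\ph))-E_0$, which is nonnegative by Lemma~\ref{order lemma}. Thus $J\colon\K\to[0,\infty]$ is well defined and is lower semicontinuous under weak $H^1_{\mathrm{loc}}$ convergence. Its sublevel sets are bounded in $H^1_{\mathrm{loc}}$.

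\emph{Step 1: monotone approximations.} Let $\K_n$ consist of the $z\in\K$ with $z=U_\pm$ for $\pm x\ge n$. The minimum $j_n$ of $J$ over $\K_n$ is attained, and $j_n$ decreases to a limit $j$. The set of minimizers is weakly compact, so we may choose one, $z_n$, that maximizes $\int_{\Omega\cap\{|x|<n\}}z$. For $h>0$, let $z_n^h(x,y):=z_n(x-h,y)$. Then $\max\{z_n,z_n^h\}$ lies in $\K_n$, a translate of $\min\{z_n,z_n^h\}$ lies in $\K_n$, and
\[
J(\max\{z_n,z_n^h\})+J(\min\{z_n,z_n^h\})=2j_n.
\]
Hence $\max\{z_n,z_n^h\}$ is a minimizer, and by our choice it equals $z_n$. That is, $z_n$ is nondecreasing in $x$.

\emph{Step 2: the limit.} Translate $z_n$ so that $\int_{\Omega'}z_n(0,y)\,dy=\frac12\int_{\Omega'}(U_-+U_+)\,dy$. A subsequence converges weakly to a nondecreasing $u\in\K$ with the same normalization and $J(u)\le j$. Let $V_\pm$ be its monotone limits as $x\to\pm\infty$. Since $J(u)<\infty$, we have $E(u(x_k,\ph))\to E_0$ along sequences $x_k\to\pm\infty$. So $V_\pm\in H_0^1(\Omega')$ and $E(V_\pm)\le E_0$. By Lemma~\ref{order lemma}, each of $V_\pm$ is $U_-$ or $U_+$, and the normalization forces $V_\pm=U_\pm$.

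\emph{Step 3: the equation.} Let $S_R:=(R,R+1)\times\Omega'$ and $d:=u-U_+$. Uniform convexity and the ODE for $U_+$ give
\[
\int_{S_R}\Lag[u]-E_0\ge c\|\nabla d\|_{L^2(S_R)}^2-C\|d\|_{L^2(S_R)}^2.
\]
As $R\to\infty$, the left-hand side and the last term tend to $0$. Thus $\|d\|_{H^1(S_R)}\to0$, and the analogous statement holds at $-\infty$.

Let $z\in\K$ agree with $u$ for large $|x|$. Replace it by $U_++(R+1-x)d$ on $S_R$ and by $U_+$ for $x\ge R+1$, and do likewise at the other end. The resulting functions belong to $\bigcup_n\K_n$, and their energies tend to $J(z)$ as $R\to\infty$. Hence $J(z)\ge j\ge J(u)$. By Lemma~\ref{obstacle lemma}, $u$ is a weak solution, and so it is smooth. The strong maximum principle gives $u_x>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification theorem}]
The hypotheses are invariant under $x\mapsto-x$. They are also invariant under $u\mapsto-u$, provided that we replace $f(s)$ by $-f(-s)$.

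In \ref{c-mono}, we may therefore assume that $u\le U_+$. Then $\sup_xu=U_+$, and Proposition~\ref{mono proposition} applies by \eqref{conjugate}. Part \ref{c-exist} follows from Corollary~\ref{unique corollary} and Proposition~\ref{existence proposition}.

In \ref{c-unique}, we may assume that $v\to U_-$ as $x\to-\infty$. The function $\bar v=\sup_xv$ lies between $U_-$ and $U_+$, and $E(\bar v)\le E(U_-)$ by Proposition~\ref{mono proposition}. Lemma~\ref{order lemma}, with $t_0$ also larger than $\sup|\nabla v|$, shows that $\bar v$ is $U_-$ or $U_+$. In the first case $v=U_-$. In the second, $v$ is an increasing front by Proposition~\ref{mono proposition}, and hence a translate of $u$ by Corollary~\ref{unique corollary}.

Part \ref{c-stable} is contained in Corollary~\ref{stable corollary}.
\end{proof}

\section{Global continuation}\label{global section}

We now assume \eqref{S1}--\eqref{S2}. By Lemma~\ref{time lemma}\ref{t-maxwell} and Theorem~\ref{classification theorem}, for each $\lambda\in\I$ there is a unique increasing front $u_\lambda$ from $-U_\lambda$ to $U_\lambda$ with $u_\lambda(0,0)=0$.

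\subsection{Nodal pattern and compactness}

\begin{lemma}[Nodal properties]\label{nodal lemma}
For $\lambda\in\I$, the front $u_\lambda$ is odd in $x$ and even in $y$, and $\partial_yu_\lambda<0$ on $(0,\infty)\times(0,\frac\pi2]$. Moreover, $\|u_\lambda\|_{C^0}=m(\lambda)$ and \eqref{gamma lambda} holds.
\end{lemma}

\begin{proof}
Write $u=u_\lambda$. By uniqueness, $-u(-x,y)$ and $u(x,-y)$ both equal $u$. Hence $u_y=0$ on both axes. Since $u>0$ for $x>0$, the Hopf lemma gives $u_y<0$ on $(0,\infty)\times\{\frac\pi2\}$. Lemma~\ref{liouville lemma}, with $\phi=u_x$, $v=u_y$, and $D=\{x>0,\ y>0,\ u_y>0\}$, shows that $D$ is empty. The strong maximum principle makes the inequality strict.

Finally, $|u|\le U_\lambda\le m(\lambda)$, and $|\nabla u|\le\|\partial_yU_\lambda\|_{C^0}=\gamma(\lambda)$ by Lemma~\ref{gradient lemma}. These values are approached by $u(x,0)$ and $|u_y(x,\frac\pi2)|$ as $x\to\infty$.
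\end{proof}

\begin{lemma}[Compactness]\label{compact lemma}
If $\lambda_n\to\lambda$ in $\I$ and $m(\lambda_n)\to m(\lambda)$, then $u_{\lambda_n}\to u_\lambda$ in $\X$.
\end{lemma}

\begin{proof}
We have $U_{\lambda_n}\to U_\lambda$ in $C^1$ and $\gamma(\lambda_n)\to\gamma(\lambda)<t_*$. The fronts are therefore bounded in every $C_\bdd^k(\overline\Omega)$. Any subsequential local limit $v$ is a solution that is odd and nondecreasing in $x$. Its limit as $x\to\infty$ is a state $V$ with $0\le V\le U_\lambda$, and
\[
E(V)=\Ham(v)=\lim_{n\to\infty}\Ham(u_{\lambda_n})=\lim_{n\to\infty}E(U_{\lambda_n})=E(U_\lambda),
\]
where each quantity is evaluated at its own load. By Lemma~\ref{time lemma}\ref{t-maxwell}, $V=U_\lambda$, and so $v=u_\lambda$. For $x\ge R$ we have $u_{\lambda_n}(R,\ph)\le u_{\lambda_n}(x,\ph)\le U_{\lambda_n}$. Together with oddness, this makes the convergence uniform on $\Omega$. Interpolation gives convergence in $\X$.
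\end{proof}

\subsection{Non-degeneracy}

\begin{lemma}[Invertibility]\label{invertible lemma}
Let $0<\lambda<\lambda_*$, and let $L$ be the linearized operator at $u_\lambda$. Then $L\colon\X_\odd\to\Y_\odd$ is an isomorphism, and
\begin{equation}\label{linear estimate}
\|v\|_\X\le C\big(\|Lv\|_\Y+|v(0,0)|\big)\qquad\text{for all }v\in\X.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\sigma_1>\sup|f_s(u_\lambda)|$. We prove \eqref{linear estimate} for $L-\sigma$, uniformly in $\sigma\in[0,\sigma_1]$. By the Schauder estimates, it is enough to bound $\|v\|_{C^0}$. If this fails, there are $\sigma_n\to\sigma$ and $v_n\in\X$ with $\|v_n\|_{C^0}=1$, $v_n(0,0)\to0$, and $(L-\sigma_n)v_n\to0$ in $\Y$. The $v_n$ are bounded in $\X$. Pick points with $|v_n(x_n,y_n)|\ge\frac12$.

If the $x_n$ are bounded, a subsequence of $v_n$ converges locally to some $v\in\X\setminus\{0\}$ with $Lv=\sigma v$ and $v(0,0)=0$. By Lemma~\ref{liouville lemma}, $v$ is a multiple of $\partial_xu_\lambda$. As $\partial_xu_\lambda(0,0)>0$, this is a contradiction.

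Otherwise, a subsequence of $v_n(\ph+x_n,\ph)$ converges locally to some $v\in\X\setminus\{0\}$ with $L_\infty v=\sigma v$, where $L_\infty$ is the linearized operator at $\pm U_\lambda$. By Lemmas~\ref{psi lemma} and~\ref{liouville lemma}, $v$ is a multiple of $\psi$. But $\psi>0$ on $\partial\Omega$, because $T_m>0$. This is again a contradiction, and the estimate is proved.

The operator $L-\sigma_1\colon\X\to\Y$ is invertible by the maximum principle and Schauder theory. It commutes with reflection in $x$, so it is also invertible from $\X_\odd$ to $\Y_\odd$. Since $v(0,0)=0$ on $\X_\odd$, the method of continuity completes the proof.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{curve theorem}]
We have already constructed $u_\lambda$ for $\lambda\in\I$. Conversely, a monotone front has a nonzero limit, and this limit has one sign by Corollary~\ref{stable corollary}. So its load, if positive, belongs to $\I$. By Lemma~\ref{time lemma}, $\lambda_*>0$, and $m(\lambda)$ and $\gamma(\lambda)$ tend to $0$ with $\lambda$. The uniform $C_\bdd^k$ bounds then give $u_\lambda\to0$ in $\X$. Lemma~\ref{nodal lemma} contains \ref{g-size} and the first sentence of \ref{g-sym}.

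Write \eqref{pde} as $\mathscr F(u,\lambda)=0$. The map $\mathscr F\colon\X\times(0,\infty)\to\Y$ is smooth, is analytic when $\W$ and $f$ are, and preserves oddness in $x$. By Lemma~\ref{invertible lemma} and the implicit function theorem, the odd solutions near a point of $\cm$ form a smooth (or analytic) graph over $\lambda$. By Lemma~\ref{compact lemma}, this graph coincides locally with $\cm$. This proves \ref{g-reg}.

Let $(v,\lambda')$ be a solution close to $(u_\lambda,\lambda)\in\cm$. After a small translation, $v(0,0)=0$, and $v$ is still close to $u_\lambda$. The difference $d:=v-u_{\lambda'}$ vanishes at the origin, and
\[
\|Ld\|_\Y=\|\mathscr F(v,\lambda')-\mathscr F(u_{\lambda'},\lambda')-Ld\|_\Y\le\varepsilon\|d\|_\X,
\]
where $\varepsilon\to0$ as the neighborhood shrinks. By \eqref{linear estimate}, $d=0$. This proves \ref{g-isol}.

The derivative $\dot u:=\partial_\lambda u_\lambda\in\X_\odd$ satisfies $L\dot u=-f_\lambda(u_\lambda,\lambda)\le0$ for $x>0$. Lemma~\ref{liouville lemma} with $D=\{x>0,\ \dot u<0\}$ gives $\dot u\ge0$ there. For $\lambda'<\lambda$, the difference $u_\lambda-u_{\lambda'}$ is thus nonnegative for $x>0$. It is a strict supersolution of a linear elliptic equation there, because $f(u_\lambda,\lambda)>f(u_\lambda,\lambda')$. Hence it is positive, which completes \ref{g-sym}.

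Suppose that $t_*<\infty$. The limits of a monotone front are stable, so the gradient bound in \ref{g-ell} follows from Lemmas~\ref{ellipticity lemma} and~\ref{gradient lemma}. Since \ref{blowup} is impossible in this case, the rest of \ref{g-ell} will follow from \ref{g-alt}.

To prove \ref{g-alt}, note that $\gamma(\lambda)$ increases to a limit $\gamma_*\le t_*$ as $\lambda\to\lambda_*$. If $\gamma_*=\infty$, then \ref{blowup} holds. Suppose instead that $\gamma_*<\infty$. Then $m(\lambda)\le\frac\pi2\gamma_*$ increases to a finite limit $m_*$. Since $F(m(\lambda),\lambda)\le G(\gamma_*)$, while $F(s,\lambda)\to\infty$ as $\lambda\to\infty$ for each $s>0$, we must have $\lambda_*<\infty$. The gradient bound just proved gives $\gamma_*<t_*$. Hence $F(m_*,\lambda_*)<G_*$ and $T(m_*,\lambda_*)=\pi$.

If $m<m_*$, then $m<m(\lambda)$ for some $\lambda<\lambda_*$, and so $T(m,\lambda_*)\le T(m,\lambda)<\pi$. Therefore $\lambda_*\in\I$ and $m(\lambda_*)=m_*$, and Lemma~\ref{compact lemma} gives $u_\lambda\to u_{\lambda_*}$. Finally, $T_m(m_*,\lambda_*)\ge0$. Strict inequality would contradict the definition of $\lambda_*$, by Lemma~\ref{time lemma}\ref{t-root}. So $T_m(m_*,\lambda_*)=0$, and by Lemma~\ref{psi lemma}, $\psi$ is a positive Dirichlet eigenfunction with eigenvalue $0$. This is \ref{degenerate}.
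\end{proof}

The last proof uses two classical devices from the theory of sublinear problems: a comparison of quadratic forms in the spirit of Brezis and Oswald \cite{bo}, and Serrin's sweeping argument.

\begin{proof}[Proof of Theorem~\ref{hardening theorem}]
By \eqref{S3}, $\tau'\ge1$, so $t_*=G_*=\infty$. Fix $\lambda>0$. Write $a(t):=\W'(t^2)$ and $g(s):=f(s,\lambda)/s$, and let $a_\infty$ and $g_\infty$ be their limits at infinity.

A positive state $U$ solves the linear equation $(a(U_y)U_y)_y+g(U)U=0$. Picone's identity therefore gives
\begin{equation}\label{secant form}
\int_{\Omega'}\big(a(U_y)\zeta_y^2-g(U)\zeta^2\big)\,dy\ge0\qquad\text{for all }\zeta\in H_0^1(\Omega').
\end{equation}
Suppose that $T_m\le0$ at $U$, and let $y_0$ be as in Lemma~\ref{psi lemma}. Multiply $L\psi=0$ by $\psi$, integrate over $(-y_0,y_0)$, and use \eqref{secant form} with $\zeta=\psi\mathbf 1_{(-y_0,y_0)}$. This yields
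\[
\int_{-y_0}^{y_0}\big(2U_y^2\W''(U_y^2)\psi_y^2-Ug'(U)\psi^2\big)\,dy\le0.
\]
By \eqref{S3}, the coefficients $2U_y^2\W''(U_y^2)$ and $-Ug'(U)$ are nonnegative, and one of them is positive on a dense set. As $\psi$ is not constant, this is a contradiction. Thus $T_m>0$ at every root of $T=\pi$. It follows that the root is unique, that $T(m,\lambda)>\pi$ for $m>m(\lambda)$, that $\I=(0,\lambda_*)$, and that \ref{degenerate} does not occur.

If $\lambda\in\I$, then \eqref{secant form} with $\zeta=\cos y$, together with \eqref{S3}, gives $g_\infty<a_\infty$. Conversely, suppose that $g_\infty<\beta_1<\beta_2<a_\infty$ but $\lambda\notin\I$. Then $T(m,\lambda)<\pi$ for every $m$. Integrating over $|y|<\frac12T$ and using Poincar\'e's inequality, we find that $U=U^m$ satisfies
\[
\beta_2\int U_y^2-C\le\int a(U_y)U_y^2=\int g(U)U^2\le\beta_1\int U_y^2+C,
\]
with $C$ independent of $m$. This bounds $m$, which is absurd. Part \ref{h-range} is proved.

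We next show that, for $\lambda\in\I$, every solution $v$ satisfies $|v|\le U_\lambda$. For $m>m(\lambda)$, the function $U^m$ is positive and concave on $\overline{\Omega'}$. Hence $U^m\ge m(1-\frac2\pi|y|)\ge v$ when $m$ is large. Let $\bar m$ be the infimum of those $m>m(\lambda)$ for which $v\le U^m$. If $\bar m>m(\lambda)$, then $\inf_\Omega(U^{\bar m}-v)=0$, so some limit of translates of $v$ touches $U^{\bar m}$ from below. Since $U^{\bar m}>0$ on $\partial\Omega$, the contact point is interior and the two functions are not identical. This contradicts the strong maximum principle. Thus $v\le U_\lambda$, and the same applies to $-v$.

By \eqref{S3}, $\W(q)\le q\W'(q)$ and $2F(s)\ge sf(s)$, and one of these is strict away from $0$. Every nonzero state $V$ therefore has
\[
E(V)<\frac12\int_{\Omega'}\big(a(V_y)V_y^2-g(V)V^2\big)\,dy=0=E(0).
\]
By \eqref{conjugate}, no front has $0$ as a limit. If one limit of a front does not change sign, it follows that $\lambda\in\I$ and that this limit is $\pm U_\lambda$. The front lies between $-U_\lambda$ and $U_\lambda$, so Theorem~\ref{classification theorem}\ref{c-unique} gives \ref{h-unique}.

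Finally, suppose that $f_s(0,\lambda)\le4$. A state $V$ that changes sign has a nodal interval of length at most $\frac\pi2$. On that interval,
\[
4\int V^2\le\int V_y^2\le\int a(V_y)V_y^2=\int g(V)V^2\le4\int V^2,
\]
and one of the last two inequalities is strict. So no such state exists, and \ref{h-unique} applies to every front.

If instead $f_s(0,\lambda)>4$ and $\lambda\in\I$, then $T(0,\lambda)<\frac\pi2$, and $T(\ph,\lambda)=\frac\pi2$ has a smallest root. The proofs of Lemma~\ref{time lemma}\ref{t-maxwell} and Proposition~\ref{existence proposition} apply on the strip $\R\times(0,\frac\pi2)$, with $\sin2y$ in place of $\cos y$, and produce a front there. Its odd extension in $y$ is a front on $\Omega$ whose limits change sign. This proves \ref{h-all}.
\end{proof}

\end{document}
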